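# Containment of Conjunctive Queries over Polynomial Semirings: Exact Complexity and a Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of query containment over the provenance semirings $\mathbb N[X]$ and $\mathrm{Trio}(X)$. Badia, Noguera, Petreni, Portone and Tannen (2026) placed the problem in $\mathrm{coNP}^{\mathrm{PP}}$ for conjunctive queries with disequations and left its exact complexity open. We prove that it is $\mathrm{coNP}^{\mathrm{PP}}$-complete, already with one binary relation and one disequation in each query. The same holds, without any negation, for unions of two conjunctive queries. Both restrictions are optimal. The lower bounds apply to every naturally ordered commutative semiring in which $1,\,1+1,\,1+1+1,\dots$ are distinct.

We extend this to a dichotomy for all naturally ordered polynomial semirings $K[X]$ and all nonempty schemas. If these sums are distinct in $K$, containment is $\mathrm{coNP}^{\mathrm{PP}}$-complete as soon as unions or disequations are allowed. Otherwise it is NP-complete with unions and $\Pi^p_2$-complete with disequations. We also settle the open provenance containment problems for queries with negated atoms, and two of the open equivalence problems.

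**Keywords:** query containment, conjunctive queries, provenance, disequations, counting hierarchy

## 1 Introduction

**Motivation.** Containment is the basic test used to justify query rewritings. For conjunctive queries (CQs) under set semantics it is NP-complete [3]. When tuples carry annotations from a semiring [9], each semiring gives its own notion of containment. The strongest is containment over the provenance polynomials $\mathbb N[X]$, which implies containment over every naturally ordered semiring. Its exact complexity for unions of CQs (UCQs) has been open since the work of Green [8].

**Negative Information.** We write CQ$^\neq$ and UCQ$^\neq$ when disequations $x\ne y$ are allowed, and append N when negated relational atoms are allowed. Under set semantics, containment of CQ$^\neq$s is $\Pi^p_2$-complete [17, 11]; see [5] for hardness with two disequations. Under bag semantics it is undecidable [10], even with one disequation in each query [15, 16]. Two recent preprints prove undecidability for plain CQs [4, 12]. These results do not transfer to $\mathbb N[X]$, where containment is decidable.

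**Semiring Semantics.** Over $\mathbb N[X]$ and $\mathrm{Trio}(X)$, Green [8] proved that containment is NP-complete for CQs and in PSPACE for UCQs. Kostylev, Reutter and Salamon [13] lowered the UCQ bound for $\mathbb N[X]$ to $\mathrm{coNP}^{\#\mathrm P}=\mathrm{coNP}^{\mathrm{PP}}$. They also identified the role of the *offset* of a semiring, the point at which the sums $1+\dots+1$ stop growing. For finite offsets above 1, they gave a $\Pi^p_2$ upper bound for the corresponding counting criterion.

Badia et al. [1] extended the $\mathrm{coNP}^{\mathrm{PP}}$ bound to $\mathrm{Trio}(X)$ and to both kinds of negative information. They obtained exact containment bounds for their other provenance semirings and asked for the remaining ones. To our knowledge, the best lower bound recorded for these cases was the NP-hardness inherited from CQs.

**Contributions.** Let $K$ be any naturally ordered commutative semiring.

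1. If $K$ has infinite offset, $K$-containment is $\mathrm{coNP}^{\mathrm{PP}}$-hard for CQ$^\neq$s with one disequation each, and for UCQs with two disjuncts each. Boolean queries over one binary relation suffice (Theorems 3 and 9). Over $\mathbb N[X]$ and $\mathrm{Trio}(X)$, lowering either number on either side puts the problem in NP (Proposition 11).
2. For every $K$, containment of CQ$^\neq$s is $\Pi^p_2$-hard (Theorem 3).
3. If $K$ has finite offset, $K[X]$-containment of UCQs is in NP (Theorem 9).
4. Containment over $K[X]$ and $\mathrm{Trio}(X)$ has the complexity shown in Table 1, over every nonempty schema (Theorems 3 and 9).
5. Over $\mathbb N[X,\overline X]$ and $\mathrm{Trio}(X,\overline X)$ with provenance-tracking interpretations, containment of UCQNs, CQ$^\neq$Ns and UCQ$^\neq$Ns is $\mathrm{coNP}^{\mathrm{PP}}$-complete (Theorem 12). Equivalence of UCQNs, placed in $\mathrm{coNP}^{\mathrm{PP}}$ in [1], is GI-complete (Theorem 13).

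In particular, every $\mathrm{coNP}^{\mathrm{PP}}$ upper bound for containment in the tables of [1] is tight.

**Table 1.** Complexity of containment.

| Semirings | UCQs | CQ$^\neq$s and UCQ$^\neq$s |
|---|---|---|
| $K[X]$, finite offset (e.g. $\mathbb B[X]$) | NP-complete | $\Pi^p_2$-complete |
| $K[X]$, infinite offset (e.g. $\mathbb N[X]$) | $\mathrm{coNP}^{\mathrm{PP}}$-complete | $\mathrm{coNP}^{\mathrm{PP}}$-complete |
| $\mathrm{Trio}(X)$ | $\mathrm{coNP}^{\mathrm{PP}}$-complete | $\mathrm{coNP}^{\mathrm{PP}}$-complete |

For unrestricted schemas, the entries for $\mathbb B[X]$ are due to [8] and [1].

## 2 Preliminaries

### 2.1 Semirings

All semirings are commutative, satisfy $0\neq1$, and are *naturally ordered*: the relation "$a\le b$ iff $a+c=b$ for some $c$" is a partial order. The polynomial semiring $K[X]$, over a countably infinite set $X$, is ordered coefficientwise. So is $\mathrm{Trio}(X)$, the quotient of $\mathbb N[X]$ by the identities $x^2=x$ for $x\in X$.

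The *offset* of $K$ is the least $k$ with $k\cdot 1=(k+1)\cdot 1$, or $\infty$ if there is none. For $a,b\in\mathbb N$,
$$a\cdot 1\le b\cdot 1\iff \min(a,k)\le b. \tag{1}$$
The implication from right to left is clear. Conversely, if $b<a$ and $a\cdot1\le b\cdot1$, then $b\cdot1\le(b+1)\cdot1\le a\cdot1\le b\cdot1$, so $k\le b$. Both $\mathbb N[X]$ and $\mathrm{Trio}(X)$ have infinite offset.

### 2.2 (U)CQ$^\neq$s and their semiring semantics

A CQ$^\neq$ consists of a tuple of head variables, a nonempty multiset of relational atoms, and disequations between distinct variables. Every variable must occur in a relational atom, and arities are positive. Equations are eliminated by substitution, so the head may repeat variables. A query is *Boolean* if its head is empty. A UCQ$^\neq$ $\overline P=\bigcup_iP_i$ is a list of CQ$^\neq$s with heads of equal length.

A *derivation* of $\overline P$ is a pair $(i,v)$, where $v$ assigns domain elements to the variables of $P_i$ and satisfies its disequations. Its *image* consists of the value of the head and the multiset of ground atoms obtained from $P_i$. We write $c_{\overline P}(M)$ for the number of derivations with image $M$.

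A $K$-instance $\mathbf I$ annotates ground atoms with elements of $K$, finitely many of them nonzero. Let $\mathbf I(M)$ be the product of the annotations of the atoms of $M$, with multiplicities. The usual semantics is
$$[\![\overline P]\!]^{\mathbf I}(\vec a)=\sum_{M\text{ with head }\vec a}c_{\overline P}(M)\cdot\mathbf I(M). \tag{2}$$
A *set database* has all annotations in $\{0,1\}$. On a set database, a Boolean query with $a$ satisfying assignments has value $a\cdot1$.

### 2.3 Containment and equivalence

We write $\overline P\sqsubseteq_K\overline Q$ if $[\![\overline P]\!]^{\mathbf I}(\vec a)\le[\![\overline Q]\!]^{\mathbf I}(\vec a)$ for all $K$-instances $\mathbf I$ and tuples $\vec a$. Equivalence is containment in both directions. We write $\overline P\preceq\overline Q$ if $c_{\overline P}(M)\le c_{\overline Q}(M)$ for all $M$. The next lemma is a form of the counting criteria of [13, 1].

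**Lemma 1.** *Let $K$ have offset $k\le\infty$.*

1. *If $\overline P\preceq\overline Q$, then $\overline P\sqsubseteq_K\overline Q$.*
2. *$\overline P\sqsubseteq_{K[X]}\overline Q$ iff $\min(c_{\overline P}(M),k)\le c_{\overline Q}(M)$ for all $M$.*
3. *If all disjuncts of both queries have the same number of relational atom occurrences, then $\overline P\sqsubseteq_{\mathrm{Trio}(X)}\overline Q$ iff $\overline P\preceq\overline Q$.*

*Proof.* Item 1 and both "if" directions follow by comparing the sums (2) term by term, using (1).

For "only if" in item 2, annotate the distinct atoms of $M$ with distinct indeterminates and all other atoms with $0$. At the head of $M$, the monomial $\mathbf I(M)$ has coefficients $c_{\overline P}(M)\cdot1$ and $c_{\overline Q}(M)\cdot1$. Now apply (1).

For item 3, annotate each atom of multiplicity $r$ in $M$ with a sum of $r$ fresh indeterminates. We may assume $c_{\overline P}(M)>0$, so there are as many indeterminates as atom occurrences in a disjunct. At the head of $M$, a derivation therefore contributes to the product of all the indeterminates only if its image is $M$. Each such derivation contributes the same coefficient $\prod r!$. ∎

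### 2.4 Two complete problems

Circuits consist of binary NAND gates, and reductions are polynomial-time many-one. For a circuit $C(y,z)$, let $\#C(y)$ be the number of $z$ with $C(y,z)=1$. For $\mu\in\{1,2\}$, define the following problem.

> $\mathrm{Th}_\mu$: given $C(y,z)$ with $y\in\{0,1\}^n$, $z\in\{0,1\}^{n+1}$ and $n\ge4$, is $\#C(y)\ge\mu^n$ for every $y$?

**Lemma 2.** *$\mathrm{Th}_1$ is $\Pi^p_2$-hard, and $\mathrm{Th}_2$ is $\mathrm{coNP}^{\mathrm{PP}}$-hard.*

*Proof.* Deciding $\forall y\,\exists z\,C(y,z)$ is $\Pi^p_2$-hard [18]. Torán [20] proved that $\mathrm{NP}^{\mathrm{PP}}$ consists of the polynomially bounded existential projections of PP languages. Taking complements, it is $\mathrm{coNP}^{\mathrm{PP}}$-hard to decide whether, for every $y$, at least half of all $z$ satisfy $C(y,z)$. Dummy inputs preserve both properties and let us arrange $|z|=|y|+1\ge5$. ∎

## 3 Conjunctive queries with disequations (CQ$^\neq$s)

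The following theorem collects the results of this section.

**Theorem 3.** *Let $K$ be a naturally ordered commutative semiring.*

1. *If $K$ has infinite offset, "$P\sqsubseteq_KQ$?" is $\mathrm{coNP}^{\mathrm{PP}}$-hard for Boolean CQ$^\neq$s over one binary relation, with one disequation in each query.*
2. *For every $K$, the problem is $\Pi^p_2$-hard for Boolean CQ$^\neq$s over one binary relation, with one disequation in $P$ and two in $Q$.*
3. *Containment of CQ$^\neq$s, and of UCQ$^\neq$s, over $K[X]$ is $\Pi^p_2$-complete if $K$ has finite offset and $\mathrm{coNP}^{\mathrm{PP}}$-complete otherwise. Over $\mathrm{Trio}(X)$ it is $\mathrm{coNP}^{\mathrm{PP}}$-complete. This holds for every fixed nonempty schema, and when the schema is part of the input.*

Items 1 and 2 come from a reduction that does not depend on $K$.

**Proposition 4.** *Let $\mu\in\{1,2\}$. From an instance $C$ of $\mathrm{Th}_\mu$ one can compute in polynomial time Boolean CQ$^\neq$s $P$ and $Q$ over one binary relation, with $1$ and $3-\mu$ disequations respectively, such that:*

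*(a) if $\#C(y)\ge\mu^n$ for every $y$, then $P\preceq Q$;*

*(b) for every $y$ there is a set database on which $P$ has $\mu^{2n}$ satisfying assignments and $Q$ has $\mu^{2n}-\mu^n+\#C(y)$.*

The query $P$ will have $n$ blocks of variables, each of which can be rotated without changing the image of an assignment. The query $Q$ scans the blocks in order and, at each block, either exits or reads a bit of $y$. The exits supply enough derivations to match those of $P$, except on one family of images for each $y$. There the shortfall is exactly $\mu^n$, and only solutions of $C(y,\cdot)$ can make it up.

Marcinkowski and Orda [15] also use a single disequation to simulate a large constant, under bag semantics. Here the comparison must hold monomial by monomial.

### 3.1 Tests and runs

Let $\mathsf f,\mathsf t$ be two variables, and put $d=3-\mu$. A *test* on a tuple $\vec x$ is a conjunction of equations and exactly $d$ disequations between variables from $\vec x,\mathsf f,\mathsf t$. We specify $\vec x$, a permutation $\sigma$ of its coordinates, two tuples $e_0,e_1$ over $\{\mathsf f,\mathsf t\}$, and a list of *exit tests*.

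* **Case $\mu=2$.** Let $\vec x=(x_{b,g})_{b\in\{0,1\},\,g\in\mathbb Z_4}$ and $(\sigma\vec x)_{b,g}=x_{b,g+1}$. The tuple $e_b$ has $\mathsf t$ at position $(b,0)$ and $\mathsf f$ elsewhere. For each $b\in\{0,1\}$ there are two exit tests:
$$x_{b,0}\ne\mathsf f\qquad\text{and}\qquad x_{b,0}\ne\mathsf t\ \wedge\bigwedge_{(b',g)\ne(b,0)}x_{b',g}=\mathsf f .$$
* **Case $\mu=1$.** Let $\vec x$ be one variable $x$, let $\sigma$ be the identity, and let $e_0=\mathsf f$, $e_1=\mathsf t$. The only exit test is $x\ne\mathsf f\wedge x\ne\mathsf t$.

In both cases we add three more tests: $\mathrm{go}_b$, with the equations $\vec x=e_b$, for $b=0,1$, and $\mathrm{idle}$, with no equations. The disequations of each of these are $d$ copies of $\mathsf f\ne\mathsf t$.

For the rest of this subsection, fix distinct values for $\mathsf f$ and $\mathsf t$. For a $\sigma$-orbit $O$ of tuples of domain elements, define
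$$\alpha(O)=\frac{\mu\,|\{(a,j): a\in O\text{ passes the exit test }j\}|}{|O|},\qquad \beta(O)=\frac{\mu\,|O\cap\{e_0,e_1\}|}{|O|}.$$
The orbits of $e_0$ and $e_1$ are called *special*. They are distinct and have size $\mu^2$.

**Lemma 5.** *Every orbit satisfies $\alpha(O)+\beta(O)\ge1$, with equality if $O$ is special.*

*Proof.* For $\mu=1$ this is immediate. Let $\mu=2$, and suppose that each tuple in $O$ has $r$ entries different from $\mathsf f$.

If $r\ge2$, a uniformly random member of $O$ passes on average $r/4$ exit tests of the first kind, so $\alpha\ge1$. If $r=0$, the only member of $O$ passes both tests of the second kind, so $\alpha=4$.

If $r=1$, then $|O|=4$. Only the member whose exceptional entry is at a position $(b,0)$ passes any exit test. If that entry is not $\mathsf t$, it passes two, and $\alpha=1$. Otherwise $O$ is special, it passes one, and $\alpha=\beta=1/2$. ∎

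A *plan* is a tuple $(\kappa,j_1,\dots,j_n,z)$, with $1\le\kappa\le n$, tests $j_i$, and $z\in\{0,1\}^{n+1}$, of one of two kinds.

* *Exiting:* $j_1,\dots,j_{\kappa-1}$ are go tests, $j_\kappa$ is an exit test, the later tests are idle, and $z<\mu^\kappa$ as a binary number.
* *Accepting:* $\kappa=1$, and for some $y$ we have $j_i=\mathrm{go}_{y_i}$ for all $i$ and $C(y,z)=1$.

A *run* is a plan together with tuples $a_1,\dots,a_n$ such that $a_i$ passes $j_i$ for each $i$.

**Lemma 6.** *Let $O_1,\dots,O_n$ be orbits and $\Omega=\prod_i|O_i|$. If some $O_i$ is not special, there are at least $\Omega$ runs with $a_i\in O_i$ for all $i$. If $e_{y_i}\in O_i$ for all $i$, there are exactly $\Omega-\mu^n+\#C(y)$ such runs.*

*Proof.* Write $\alpha_i=\alpha(O_i)$ and $\beta_i=\beta(O_i)$. Taking into account the $\mu^\kappa$ choices of $z$, the number of exiting runs is
$$\Omega\sum_{\kappa=1}^n\beta_1\cdots\beta_{\kappa-1}\alpha_\kappa\ \ge\ \Omega\sum_{\kappa=1}^n\beta_1\cdots\beta_{\kappa-1}(1-\beta_\kappa)=\Omega-\Omega\,\beta_1\cdots\beta_n .$$
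If some orbit is not special, the last product vanishes. Otherwise equality holds by Lemma 5, we have $\Omega\beta_1\cdots\beta_n=\mu^n$, and there are $\#C(y)$ accepting runs. ∎

### 3.2 The queries

We now make each run a derivation of a single CQ$^\neq$, in such a way that its image does not depend on the plan. The reduction for $\mathbb B[X]$ in [1] hides choices by adding filler atoms. We also need exact counts, so we arrange the fillers as orbits of a group.

*Blocks.* Number the tests by $\mathbb Z_m$, and pad them with $\mathsf f=\mathsf f$ so that they have equally many equations. Write test $j$ as $\vec s_j=\vec s_j{}'\wedge\vec u_j\ne\vec u_j{}'$, where both comparisons are componentwise. Let $\langle i\rangle$ be a fixed-length binary code of $i$, written with $\mathsf f$ and $\mathsf t$. Define the *row*
$$\rho_j(\vec x)=(\langle j\rangle,\ \vec x,\ \vec s_j,\ \vec s_j{}',\ \vec u_j,\ \vec u_j{}').$$

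Let $\Gamma=\mathbb Z_{\mu^2}\times\mathbb Z_m$. An *array* is a family $Z=(Z_\gamma)_{\gamma\in\Gamma}$ of tuples of the length of a row. The group acts on arrays by $(\gamma Z)_{\gamma'}=Z_{\gamma+\gamma'}$. Define the array $Z(\vec x,j)$ by
$$Z(\vec x,j)_{(g,h)}=\rho_{j+h}(\sigma^g\vec x),\qquad\text{so that}\qquad (g,h)\,Z(\vec x,j)=Z(\sigma^g\vec x,\,j+h).$$
With a relation symbol $T$ of suitable arity, put
$$\Theta(\vec c,Z)=\bigwedge_{\gamma\in\Gamma}T(\vec c,\gamma Z).$$
This multiset of atoms does not change when $Z$ is replaced by $\gamma Z$. Hence, for given values of $\mathsf f$ and $\mathsf t$,
$$\Theta(\langle i\rangle,Z(a,j))\text{ depends only on }i\text{ and the orbit of }a. \tag{3}$$

*Gates.* For triples $W_0,\dots,W_3$ and a 12-ary symbol $G$, put
$$\Lambda(W_0,\dots,W_3)=\bigwedge_{h\in\mathbb Z_4}G(W_h,W_{h+1},W_{h+2},W_{h+3}).$$
Let $\Lambda_0$ be $\Lambda$ applied to the four lines of the NAND truth table, written with $\mathsf f$ and $\mathsf t$.

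Let $\pi_\kappa$ be the permutation that swaps $1$ and $\kappa$. The *code* of a plan is the bit string
$$\langle\pi_\kappa(1)\rangle\,\langle j_{\pi_\kappa(1)}\rangle\ \cdots\ \langle\pi_\kappa(n)\rangle\,\langle j_{\pi_\kappa(n)}\rangle\ z .$$
It determines the plan, and an exit test can occur only in its first position. Construct in polynomial time a circuit $D$ that accepts exactly the codes of plans. We may assume that each input feeds a gate and that the output is produced by a gate.

*The queries.* With a binary symbol $F$ and disjoint copies $\vec x_1,\dots,\vec x_n$ of $\vec x$, let $P$ and $Q$ be the Boolean queries with bodies
$$P:\quad F(\mathsf f,\mathsf t)\ \wedge\ \bigwedge_{i=1}^n\Theta(\langle i\rangle,Z(\vec x_i,0))\ \wedge\bigwedge_{\text{gates of }D}\Lambda_0\ \wedge\ \mathsf f\ne\mathsf t,$$
$$Q:\quad F(\mathsf f,\mathsf t)\ \wedge\ \bigwedge_{p=1}^n\Theta(\vec c_p,Z^p)\ \wedge\bigwedge_{\text{gates }\eta\text{ of }D}\Lambda(W^\eta_0,\dots,W^\eta_3)\ \wedge\ \vec v_1\ne\vec v_1{}'.$$
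The last conjunct of $Q$ stands for $d$ disequations. The variables of $Q$ are distinct, apart from the following sharing.

* Row $(0,0)$ of $Z^p$ has the form $(\vec\lambda_p,\vec\xi_p,\vec w_p,\vec w_p,\vec v_p,\vec v_p{}')$. The repeated tuple $\vec w_p$ enforces the equations of a test.
* Each wire of $D$ is a variable. The input wires are $\vec c_1,\vec\lambda_1,\dots,\vec c_n,\vec\lambda_n$ and a tuple $\vec z$. The output wire is $\mathsf t$. The triple $W_0^\eta$ lists the two input wires and the output wire of $\eta$.

The arity of $T$ grows with $n$. The next lemma, proved in Appendix A, reduces the schema to one binary relation.

**Lemma 7.** *Boolean CQ$^\neq$s $P,Q$ over any schema can be translated in polynomial time into Boolean CQ$^\neq$s $P^*,Q^*$ over one binary relation, with the same disequations, such that $P\preceq Q$ implies $P^*\preceq Q^*$. Moreover, for each set database $\mathbf I$ there is a set database on which $P^*$ and $Q^*$ have as many satisfying assignments as $P$ and $Q$, respectively, have on $\mathbf I$.*

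*Proof of Proposition 4.* By Lemma 7, it suffices to prove (a) and (b) for the queries above.

Given distinct values for $\mathsf f,\mathsf t$ and a run, assign values to the variables of $Q$ as follows:

* set $\vec c_p=\langle\pi_\kappa(p)\rangle$ and $Z^p=Z(a_{\pi_\kappa(p)},j_{\pi_\kappa(p)})$;
* give the wires their values in the computation of $D$ on the code of the plan;
* let $W_1^\eta,W_2^\eta,W_3^\eta$ be the lines of the truth table that follow $W_0^\eta$ cyclically.

This respects the sharing of variables, because the equations of the tests hold and $D$ accepts. The disequations of $Q$ hold because $a_\kappa$ passes $j_\kappa$. We thus obtain a derivation of $Q$, from which the run and the values of $\mathsf f,\mathsf t$ can be read off. By (3) and the cyclic symmetry of $\Lambda$, its image equals that of the derivation $\vec x_i\mapsto a_i$ of $P$.

(a) Group the derivations of $P$ by the values of $\mathsf f,\mathsf t$ and the orbits $O_i$ of the values of the $\vec x_i$. A group has $\Omega$ members, all with the same image. By Lemma 6 and the hypothesis, its runs give at least $\Omega$ derivations of $Q$ with that image. Different groups give different derivations. Hence $P\preceq Q$.

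(b) Give $\mathsf f,\mathsf t$ the values $0,1$, and let $O_i$ be the orbit of $e_{y_i}$. Take the set database consisting of $F(0,1)$, the four atoms of $\Lambda_0$, and the atoms $T(\langle i\rangle,Z(a,j))$ for $1\le i\le n$, $a\in O_i$ and $j\in\mathbb Z_m$. The satisfying assignments of $P$ are those with $(\mathsf f,\mathsf t)=(0,1)$ and $\vec x_i\in O_i$ for all $i$. There are $\mu^{2n}$ of them.

Every run with $a_i\in O_i$ gives a satisfying assignment of $Q$. Conversely, take any satisfying assignment of $Q$. It has $(\mathsf f,\mathsf t)=(0,1)$. The $G$-atoms force every gate to be evaluated correctly, and they determine $W_1^\eta,W_2^\eta,W_3^\eta$. So the input wires carry the code of a plan.

The atom $T(\vec c_p,Z^p)$ now forces $Z^p=Z(a,j)$ for some $a\in O_{\pi_\kappa(p)}$, and the value of $\vec\lambda_p$ forces $j=j_{\pi_\kappa(p)}$. The equations of test $j$ hold for $a$ because $\vec w_p$ is repeated. For $p=1$, its disequations hold because they are those of $Q$. For $p\neq1$, it is not an exit test, so its disequations say $0\ne1$. Thus the assignment comes from a run, and Lemma 6 gives the count. ∎

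### 3.3 Containment of CQ$^\neq$s

*Proof of Theorem 3.* Apply Proposition 4. For a positive instance, (a) and Lemma 1 give $P\sqsubseteq_KQ$. For a negative instance, (b) gives a set database on which $Q$ has fewer satisfying assignments than $P$, and none at all if $\mu=1$. By (1), this refutes containment for every $K$ if $\mu=1$, and for every $K$ of infinite offset if $\mu=2$. Items 1 and 2 now follow from Lemma 2.

For item 3, let $k$ be the offset of $K$. By Lemma 1, $\overline P\sqsubseteq_{K[X]}\overline Q$ is equivalent to the following condition.

> $(*)$ Whenever $r\le k$ distinct derivations of $\overline P$ have a common image, $r$ distinct derivations of $\overline Q$ have that image.

Up to renaming of domain elements, derivations and images have polynomial size. So for finite $k$, condition $(*)$ is in $\Pi^p_2$. For $k=\infty$, it is refuted by guessing $M$ and computing $c_{\overline P}(M)$ and $c_{\overline Q}(M)$ with a $\#\mathrm P$ oracle, as in [13, 1]. Containment of UCQ$^\neq$s over $\mathrm{Trio}(X)$ is in $\mathrm{coNP}^{\mathrm{PP}}$ by [1, §4.1].

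If the schema has a symbol $R$ of arity at least two, hardness follows from items 1 and 2 applied to $K[X]$ or $\mathrm{Trio}(X)$, with $R(x,y,\dots,y)$ as the binary relation. Unary schemas are treated in Appendix B. ∎

## 4 Unions of conjunctive queries (UCQs)

Without disequations, the gap between finite and infinite offset is wider.

**Theorem 8.** *If $K$ has finite offset, $K[X]$-containment of UCQs is in NP.*

With our lower bounds, this gives the following classification.

**Theorem 9.** *Let $K$ be a naturally ordered commutative semiring.*

1. *If $K$ has infinite offset, "$P_1\cup P_2\sqsubseteq_KQ_1\cup Q_2$?" is $\mathrm{coNP}^{\mathrm{PP}}$-hard for Boolean CQs $P_1,P_2,Q_1,Q_2$ over one binary relation.*
2. *Containment of UCQs over $K[X]$ is NP-complete if $K$ has finite offset and $\mathrm{coNP}^{\mathrm{PP}}$-complete otherwise. Over $\mathrm{Trio}(X)$ it is $\mathrm{coNP}^{\mathrm{PP}}$-complete. This holds for every fixed nonempty schema, and when the schema is part of the input.*

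*Proof.* Take $P,Q$ from Proposition 4 with $\mu=2$. Let $P^+$ be $P$ without its disequation, and let $P^=$ be $P^+$ with the two variables of that disequation identified. Define $Q^+$ and $Q^=$ likewise. Then $c_{P^+}=c_P+c_{P^=}$ and $c_{Q^+}=c_Q+c_{Q^=}$. So the unions
$$\overline P=P^+\cup Q^=,\qquad\overline Q=Q^+\cup P^=$$
satisfy $c_{\overline Q}-c_{\overline P}=c_Q-c_P$. Positive instances therefore give $\overline P\preceq\overline Q$. Negative instances give a set database on which $\overline P$ has more satisfying assignments than $\overline Q$. Item 1 follows as in Theorem 3.

The upper bounds in item 2 are Theorems 8 and 3. Appendix B proves the lower bounds for one unary relation $U$. They transfer to any nonempty schema by replacing $U(x)$ with $R(x,\dots,x)$. ∎

### 4.1 Containment of UCQs for finite offset

Fix a finite $k$. Let $\overline P,\overline Q$ be UCQs of total size $N$. We show how to verify $(*)$ in NP.

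For a map $y$ on domain elements and a derivation $q=(i,v)$, write $yq=(i,y\circ v)$. Since there are no disequations, $yq$ is again a derivation. Applying $y$ preserves equality of images. If $q,q'$ belong to the same disjunct, consider the least equivalence relation that relates their values at each variable. A map $e$ sending each element to a fixed representative of its class is a *unifier* of $q$ and $q'$. It satisfies $eq=eq'$, and $yq=yq'$ implies $y\circ e=y$.

We use the following terms.

* A *bundle* is a tuple $\vec p$ of at most $k$ distinct derivations of $\overline P$ with a common image. Its *instances* are the bundles of the form $y\vec p$.
* A *certificate* is a pair $(\vec p,\vec q)$, where $\vec p$ is a bundle and $\vec q$ consists of equally many distinct derivations of $\overline Q$ with the same image.
* The certificate *covers* an instance $y\vec p$ if the entries of $y\vec q$ are distinct.

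**Lemma 10.** *There is a nondeterministic polynomial-time procedure that, given a bundle, either rejects or outputs certificates that together cover all its instances. If $(*)$ holds, some computation does not reject.*

*Proof.* Let the bundle be $\vec p=(p_1,\dots,p_r)$, and let $A\subseteq\{1,\dots,N\}$ be its set of elements. The procedure builds a tree. Each node $\nu$ carries a map $y_\nu\colon A\to A$ such that $y_\nu\vec p$ is a bundle. It also carries a list $q^\nu_1,\dots,q^\nu_s$ of $s\le r$ distinct derivations of $\overline Q$ with the same image as $y_\nu\vec p$. The root carries the identity and the empty list.

If $s=r$, the node is a leaf and we output the certificate that it carries. Otherwise we guess a derivation $g$ of $\overline Q$ that has this image and is not in the list, and reject if the guess is wrong. Under $(*)$ a correct guess exists. The node gets the following children.

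* Child $s+1$ has the same map, and its list is extended by $g$.
* For $i\le s$ such that $q_i^\nu$ and $g$ belong to the same disjunct, let $e$ be their unifier. Child $i$ has map $e\circ y_\nu$ and list $eq^\nu_1,\dots,eq^\nu_s$. It is created only if neither this list nor $ey_\nu\vec p$ has a repetition.

In both cases, $g$ has become the $i$-th list entry of child $i$. Each step lengthens the list or shrinks the range of $y_\nu$, so the depth is at most $N+k$.

*Coverage.* Let $y\vec p$ be an instance. We descend from the root, maintaining that $y\circ y_\nu=y$ and that $y$ keeps the list entries distinct. If $yg$ differs from every $yq_i^\nu$, we go to child $s+1$. If $yg=yq_i^\nu$, then $y\circ e=y$, so child $i$ exists and satisfies the invariant. We reach a leaf, and its certificate covers $y\vec p$.

*Size.* We use the linear algebra method [2]. Write a derivation as a word: the index of its disjunct, followed by the values at all argument positions of its atoms. The word determines the derivation. All words in the tree have the same length, at most $N$, and their letters lie in $\{1,\dots,N\}$. Let $\delta$ denote Hamming distance, and put $p^\nu=y_\nu p_1$. On the nodes of a given depth and a given list length $s$, define the integer matrix
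$$H(\nu,\nu')=\prod_{\substack{1\le i,j\le s\\ i\ne j}}\Bigl(\delta(q_i^\nu,q_j^{\nu'})-\delta(p^\nu,p^{\nu'})\Bigr).$$
We have $H(\nu,\nu)\ne0$, because the entries of a list are distinct.

Suppose $\nu\ne\nu'$. Let $\omega$ be their last common ancestor, and $g$ the derivation guessed there. The paths to $\nu$ and $\nu'$ pass through children $i\ne j$ of $\omega$, and $i,j\le s$. Let $e$ and $e'$ be the composites of the unifiers along these paths. Then
$$q_i^\nu=eg,\qquad q_j^{\nu'}=e'g,\qquad p^\nu=ep^\omega,\qquad p^{\nu'}=e'p^\omega .$$
Now $\delta(eg,e'g)$ counts the argument positions of $g$ holding an element $a$ with $e(a)\ne e'(a)$. The distance $\delta(ep^\omega,e'p^\omega)$ counts such positions of $p^\omega$. The two numbers agree because $g$ and $p^\omega$ have the same image. Hence $H(\nu,\nu')=0$, and the number of nodes under consideration equals the rank of $H$.

The identity $\delta(w,w')=\sum_{h,a}[w_h=a]\,[w'_h\ne a]$ shows that each factor of $H$, as a matrix, has rank at most $2N^2$. The rank of an entrywise product is at most the product of the ranks. So $H$ has rank at most $(2N^2)^{k^2}$. At every stage, the tree therefore has at most $(N+k+1)(k+1)(2N^2)^{k^2}$ nodes. ∎

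*Proof of Theorem 8.* We compute lists $\mathcal L_1,\dots,\mathcal L_k$ of certificates, where the bundles in $\mathcal L_r$ have length $r$. To obtain $\mathcal L_1$, apply Lemma 10 to one injective assignment of each disjunct of $\overline P$. This list covers every single derivation of $\overline P$.

To obtain $\mathcal L_r$ for $r\ge2$, consider all $(\vec p,\vec q)\in\mathcal L_a$ and $(\vec p\,',\vec q\,')\in\mathcal L_b$ with $a+b=r$, renamed so that their elements are disjoint. For each pair $q_i,q'_j$ from the same disjunct, take a unifier $e$. The entries of $(e\vec p,e\vec p\,')$ have a common image. If they are distinct, apply Lemma 10 to this bundle and add the output to $\mathcal L_r$.

Accept if no call rejects. Since $k$ is fixed, this takes polynomial time. If $(*)$ holds, some computation accepts.

Conversely, suppose that a computation accepts. Let $S$ be a set of at most $k$ derivations of $\overline P$ with image $M$. Partition $S$ into as few parts as possible such that each part, in some order, is covered by a certificate from the lists. Such a partition exists, since singletons are covered. Each part yields as many distinct derivations of $\overline Q$ with image $M$ as it has members.

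Suppose that two parts $y\vec p$ and $y'\vec p\,'$ yield a common derivation $yq_i=y'q'_j$. Then the map $y\cup y'$ factors through the unifier $e$ of $q_i$ and $q'_j$. So $(e\vec p,e\vec p\,')$ is a bundle, and the union of the two parts is an instance of it. That union is therefore covered, contradicting minimality. Hence $\overline Q$ has at least $|S|$ derivations with image $M$, and $(*)$ holds. ∎

### 4.2 Optimality of the restrictions

The containment mappings of Green [8] show that one disequation and two disjuncts are the smallest hard cases.

**Proposition 11.** *Over $\mathbb N[X]$ and over $\mathrm{Trio}(X)$, containment is in NP for pairs of CQ$^\neq$s of which at least one has no disequation. It is also in NP for pairs of UCQs of which at least one has a single disjunct.*

*Proof.* On the one-element database with all annotations $1$, a query evaluates to the number of its disjuncts without disequations. This refutes containment when only the right CQ$^\neq$ has disequations, and when only the left UCQ has several disjuncts. In all remaining cases we compare a single CQ$^\neq$ $P$ with a UCQ $\overline Q$.

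View the variables of $P$ as domain elements, and annotate each atom of $P$ with a sum of fresh indeterminates, one per occurrence. The product of all these indeterminates occurs in the value of $P$ at its head. If containment holds, some derivation of $\overline Q$ also contributes to this product. That derivation is a head-preserving homomorphism $h\colon Q_j\to P$ which hits each atom at least as often as it occurs in $P$. Over $\mathbb N[X]$, it hits each atom exactly as often.

Conversely, such an $h$ is onto the variables of $P$, so $v\mapsto v\circ h$ is injective. Over $\mathbb N[X]$ this map preserves the contribution of each assignment. Over $\mathrm{Trio}(X)$ it cannot decrease the contribution, because $a\le a^2$ for every $a\in\mathrm{Trio}(X)$. So containment is equivalent to the existence of $h$. ∎

## 5 Queries with negated atoms

Following [7, 1], a query with negated atoms is evaluated on an *interpretation*, which annotates both positive and negative ground literals. Every variable must occur in a positive atom. The semirings $\mathbb N[X,\overline X]$ and $\mathrm{Trio}(X,\overline X)$ are the quotients of $\mathbb N[X\cup\overline X]$ and $\mathrm{Trio}(X\cup\overline X)$ by $x\overline x=0$. An interpretation is *provenance-tracking* (pt) if positive literals have values in $X\cup\{0,1\}$ and negative literals have values in $\overline X\cup\{0,1\}$. In this section, containment and equivalence quantify over pt interpretations.

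### 5.1 Containment

**Theorem 12.** *Over $\mathbb N[X,\overline X]$ and over $\mathrm{Trio}(X,\overline X)$, containment is $\mathrm{coNP}^{\mathrm{PP}}$-complete for UCQNs, for CQ$^\neq$Ns and for UCQ$^\neq$Ns.*

*Proof.* For both semirings, containment of UCQ$^\neq$Ns is in $\mathrm{coNP}^{\mathrm{PP}}$ by [1, §8.1]. For hardness, use the queries of Theorems 3(1) and 9(1), which have no negated atoms. Positive instances satisfy $\preceq$, which gives the required inequality under every interpretation. For a negative instance, take the set database that refutes containment, and annotate a negative literal with $1$ if its atom is absent and with $0$ otherwise. This interpretation is pt. It is a counterexample because both semirings have infinite offset. ∎

### 5.2 Equivalence

Equivalence of the queries in Theorems 3(1) and 9(1) is much easier than their containment. The proof adapts the classical isomorphism argument (cf. [14, 8]).

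**Theorem 13.** *Over $\mathbb N[X,\overline X]$ and over $\mathrm{Trio}(X,\overline X)$, equivalence of UCQNs is GI-complete. For each fixed $b$, the same holds for UCQ$^\neq$Ns with at most $b$ disequations per disjunct.*

*Proof.* Addition is cancellative in both semirings. So we may delete a disequation $x\ne y$ from a disjunct if we add to the other union a copy of the resulting disjunct with $x$ and $y$ identified. The copy is omitted if one of its disequations becomes unsatisfiable. Repeating this removes all disequations and multiplies the size by at most $2^b$. Over $\mathrm{Trio}(X,\overline X)$ we then delete repeated literals, which is harmless because their values are multiplicatively idempotent.

We claim that the resulting unions are equivalent iff their disjuncts can be paired off by isomorphisms preserving heads and signs. Sufficiency is clear. For necessity, cancel isomorphic pairs from the two sides, and suppose that some disjunct remains. Choose a remaining disjunct $H$ with the most variables.

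View the variables of $H$ as domain elements. Annotate its distinct literals with distinct, pairwise non-complementary indeterminates of the proper sign, and all other literals with $0$. The identity assignment of $H$ contributes a nonzero monomial. By equivalence, so does an assignment $h$ of some remaining disjunct $H'$ on the other side, with the same head value and the same monomial. Then $h$ maps the literals of $H'$ onto those of $H$, and over $\mathbb N[X,\overline X]$ it also preserves multiplicities. It is onto the variables of $H$, hence bijective by the choice of $H$. So $h$ is an isomorphism, a contradiction.

The existence of the pairing is an isomorphism problem for finite structures, and so reduces to graph isomorphism. For hardness, write a graph as a Boolean CQ with a unary atom for each vertex and two binary atoms for each edge. ∎

## 6 Concluding remarks

Over polynomial semirings, the complexity of containment for each of the three query classes in Table 1 depends only on whether the offset is finite. Our results leave the following questions unanswered.

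1. For finite offset $k\ge2$, what is the complexity of $K[X]$-containment of CQ$^\neq$s with one disequation each? Theorem 8 allows no disequations, while Theorem 3(2) uses two on the right.
2. Do one disequation, or two disjuncts, still give $\mathrm{coNP}^{\mathrm{PP}}$-hardness over a single unary relation? The constructions in Appendix B use polynomially many.

We have not treated equivalence with an unbounded number of disequations, or bag equivalence with negated atoms.

## Appendix A. Omitted proof from §3.2

*Proof of Lemma 7.* Consider the pairs $(R,i)$, where $R$ occurs in the queries and $i$ is an argument position of $R$, and number them $1,\dots,h$. Add to each query new variables $c_1,\dots,c_{h+5}$ and the path atoms $E(c_j,c_{j+1})$. Replace each atom occurrence $R(x_1,\dots,x_r)$ by the pattern
$$E(o,c_{h+4})\wedge\bigwedge_{i=1}^r\bigl(E(c_{(R,i)},w_i)\wedge E(w_i,o)\wedge E(w_i,x_i)\wedge E(x_i,c_{h+5})\bigr),$$
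with fresh variables $o,w_1,\dots,w_r$.

By Lemma 1, $\preceq$ is containment over $\mathbb N[X]$. Fix an $\mathbb N[X]$-instance over $E$ and values for the $c_j$. Summing the pattern over $o,w_1,\dots,w_r$ defines an annotated relation $R$, and thus an instance over the original schema. The contributions to $P^*$ and $Q^*$ are the values of $P$ and $Q$ on this instance, both multiplied by the value of the path. Summing over the values of the $c_j$ shows that $P\preceq Q$ implies $P^*\preceq Q^*$.

Given a set database $\mathbf I$, form a digraph from its elements, a new path $c_1,\dots,c_{h+5}$, and one copy of the pattern for each fact. A walk that uses a vertex off the path has at most $h+4$ vertices. So the path in the query must map identically to the path in the digraph.

The image of a variable $w_i$ is a successor of $c_{(R,i)}$ that has a walk of length two to $c_{h+5}$. This excludes the next path vertex, so the image is the vertex $w_i$ of some $R$-fact. That vertex has two successors, and the edges to $c_{h+4}$ and $c_{h+5}$ tell them apart. Hence $o$ maps to the vertex $o$ of that fact, and $x_i$ maps to its $i$-th argument. Since $o$ is shared, all the $w_i$ belong to the same fact. So the pattern can be satisfied exactly when $R(x_1,\dots,x_r)$ is a fact of $\mathbf I$, and then in exactly one way. ∎

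## Appendix B. Omitted proofs from §3.3 and §4: one unary relation

We prove the lower bounds of Theorems 3(3) and 9(2) for a single unary relation $U$. A variable $x$ has *weight* $w$ in a query if the query contains $w$ copies of $U(x)$. Derivations with a given image then correspond to packings of weights into bins. We encode constraints in the digits of polynomially bounded weights, as is usual in proofs of strong NP-hardness [6].

**Changing the threshold.** Let $C$ be an instance of $\mathrm{Th}_\mu$. Construct a circuit $C'(y,z)$, with $y\in\{0,1\}^{2n}$ and $z$ of suitable polynomial length, with the following counts. If $y$ is a string $y'$ followed by its complement, then
$$\#C'(y)=\begin{cases}n!\cdot\#C(y')&\text{if }\mu=1,\\ \#C(y')+n!-2^n&\text{if }\mu=2.\end{cases}$$
For all other $y$, let $\#C'(y)=n!$. This only requires comparing extra input bits with binary constants.

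Call $y$ *balanced* if it has exactly $n$ ones. For a positive instance, $\#C'(y)\ge n!$ for all balanced $y$. For a negative instance, some balanced $y$ has $\#C'(y)<n!$, and even $\#C'(y)=0$ if $\mu=1$. By copying values through double negations, we may assume that each wire feeds at most four gate inputs.

**Equations.** Introduce $0/1$ unknowns $w,\bar w$ for each wire, with the equation $w+\bar w=1$. For each gate with inputs $a,b$ and output $c$, introduce four more unknowns and the equations
$$g_{00}+g_{01}+g_{10}+g_{11}=1,\quad g_{10}+g_{11}+\bar a=1,\quad g_{01}+g_{11}+\bar b=1,\quad g_{11}+c=1.$$
Equate the output wire with $1$. For $1\le i\le2n$, equate the $i$-th input wire with the constant $y_i$; these $2n$ equations are called *open*.

The system has $\#C'(y)$ solutions. Each unknown $u$ occurs in $\deg u\in\{1,\dots,5\}$ equations. Put $\Delta=\sum_u\deg u$. For balanced $y$, the right-hand sides add up to a number $B\le\Delta$ that does not depend on $y$.

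**Bins and items.** There are three kinds of bins:

* one for each equation $e$, whose demand is the right-hand side of $e$;
* one for each unknown $u$, with demand $\deg u$;
* one bin $*$, with demand $\Delta-B$.

Write $\mathrm{dem}_y(\beta)$ for the demand of bin $\beta$. Only the demands of the open bins depend on $y$.

For each occurrence of $u$ in $e$ there is an item $(u,e)$ of weight $1$, *admissible* at the bins $u$ and $e$. For each $u$ there is an item $(u,*)$ of weight $\deg u$, admissible at $u$ and $*$. The total weight is $2\Delta$, and so is the total demand for balanced $y$. A *$y$-placement* puts each item in an admissible bin so that all demands are met exactly.

In a placement, bin $u$ holds either just $(u,*)$ or just all the items $(u,e)$. Read these cases as $u=1$ and $u=0$. The demands of the bins $e$ then express the equations, and the demand of $*$ follows from the totals. So there are $\#C'(y)$ $y$-placements.

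**Large weights.** Number the items $\ell=1,\dots,J$, and let $w_\ell$ be their weights. Put
$$L=2\Delta+1,\qquad R=2J^7+1,\qquad A_\ell=L\sum_{j=0}^6\ell^jR^j,\qquad A(\beta)=\sum_{\ell\text{ admissible at }\beta}A_\ell .$$
These numbers are polynomially bounded and have the following property.

> $(\dagger)$ Let $\beta\ne*$. If a multiset of items, each taken at most twice, satisfies $\sum A_\ell=A(\beta)$, then it is the set of items admissible at $\beta$.

Indeed, after division by $L$, the base-$R$ digits of the sum are the power sums $\sum\ell^j$ for $0\le j\le6$. At most six items are admissible at $\beta$, so Newton's identities determine the multiset.

Every bin has an admissible item, and two bins share at most one. Every item is admissible at the bin of an unknown, which has at least two. So different bins have different sets of admissible items. By $(\dagger)$, the $A(\beta)$ are distinct positive multiples of $L$.

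**The queries.** We define four Boolean queries, each of total weight $\sum_\beta A(\beta)+2\Delta$.

* $P^\circ$ has variables $r_1,\dots,r_n$ of weight $1$ and a variable $p_\beta$ for each bin. The weight of $p_\beta$ is $A(\beta)$ if $\beta$ is open, and $A(\beta)$ plus the demand of $\beta$ otherwise.
* $P$ adds disequations to $P^\circ$. They make the $p_\beta$ pairwise distinct, the $r_i$ pairwise distinct, and $r_i\ne p_\beta$ whenever $\beta$ is not open.
* $Q^\circ$ has, for each item $\ell$, two variables of weights $A_\ell+w_\ell$ and $A_\ell$.
* $Q$ has variables $q_\beta$ of weight $A(\beta)$ and $x_\ell$ of weight $w_\ell$. Its disequations make the $q_\beta$ pairwise distinct, and $x_\ell\ne q_\beta$ whenever $\ell$ is not admissible at $\beta$.

For balanced $y$ and distinct elements $a_\beta$, let $M_y$ be the image containing $A(\beta)+\mathrm{dem}_y(\beta)$ copies of each $U(a_\beta)$. We claim that
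$$c_{P^\circ}(M_y)=c_P(M_y)=n!,\qquad c_{Q^\circ}(M_y)=c_Q(M_y)=\#C'(y). \tag{4}$$

In a derivation of $P^\circ$ with image $M_y$, each $a_\beta$ has multiplicity at least $L>n$. So it receives at least one $p$-variable, and hence exactly one. Integer division by $L$ shows that $p_\beta\mapsto a_\beta$. The $r_i$ then map bijectively to the elements of the $n$ open bins with demand $1$. All $n!$ such assignments satisfy the disequations of $P$.

For $Q$, the same argument gives $q_\beta\mapsto a_\beta$, since the $x_\ell$ have total weight less than $L$. The $x_\ell$ then form a $y$-placement.

For $Q^\circ$, integer division by $L$ and $(\dagger)$ show that each $a_\beta$ with $\beta\ne*$ receives exactly one variable of each item admissible at $\beta$, and nothing else. The remaining variables go to $a_*$. Taking remainders modulo $L$ shows that the heavier variables form a $y$-placement. Conversely, each $y$-placement gives one derivation of $Q$ and one of $Q^\circ$. This proves (4).

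**Hardness for CQ$^\neq$s.** Suppose $\#C'(y)\ge n!$ for all balanced $y$. Let $M$ be the image of a derivation of $P$, and let $a_\beta$ be the value of $p_\beta$. The $r_i$ take $n$ distinct values, each of which is either some $a_\beta$ with $\beta$ open or a new element. The multiplicities in $M$ determine the $a_\beta$ and this set of $n$ values. Hence $c_P(M)=n!$.

Choose a balanced $y$ that gives demand $1$ to all open bins used by the $r_i$. Then $M$ arises from $M_y$ by moving one copy from each of the other open bins of demand $1$ to its own new element. In a $y$-placement, each of those bins holds exactly one item, of weight $1$. Moving these items in the same way gives a derivation of $Q$ with image $M$. Different placements give different derivations, because the items $(u,*)$ are not moved. So $c_Q(M)\ge n!$, and $P\preceq Q$.

For a negative instance, (4) gives $c_Q(M_y)<c_P(M_y)$ for some balanced $y$, with $c_Q(M_y)=0$ if $\mu=1$. Lemmas 1 and 2 now yield the lower bounds in Theorem 3(3).

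**Hardness for UCQs.** Let $\mu=2$. For an assignment $v$ of $P^\circ$, define the nonnegative integer
$$\mathrm{pen}(v)=\sum_{\beta\ne\beta'}[p_\beta=p_{\beta'}]+\sum_{i\ne i'}[r_i=r_{i'}]+\sum_i\Bigl(1-\sum_{\beta\text{ open}}[r_i=p_\beta]\Bigr)^2,$$
where a bracket is $1$ if the equation holds under $v$ and $0$ otherwise. By the proof of (4), $\mathrm{pen}(v)=0$ exactly when the image of $v$ has the form $M_y$.

Expand $1-\mathrm{pen}(v)$ into polynomially many signed products of at most two brackets. Each product gives a CQ, obtained from $P^\circ$ by identifying the variables concerned. Let $\overline S$ and $\overline T$ be the unions of the CQs with positive and negative sign. Then
$$c_{\overline S}(M)-c_{\overline T}(M)=\sum_{v\text{ with image }M}(1-\mathrm{pen}(v)).$$
This is $n!$ if $M$ has the form $M_y$, and at most $0$ otherwise. By (4), $\overline S\preceq\overline T\cup Q^\circ$ holds iff $\#C'(y)\ge n!$ for all balanced $y$. Lemmas 1 and 2 give $\mathrm{coNP}^{\mathrm{PP}}$-hardness over $\mathrm{Trio}(X)$, and over $K[X]$ for infinite offset.

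Finally, for NP-hardness, let $C'$ be an arbitrary circuit with no $y$-inputs, so that $n=0$. The body of $P^\circ$ is then itself the image $M_y$ for the empty string $y$. If $C'$ is unsatisfiable, (4) and Lemma 1 refute $P^\circ\sqsubseteq_{K[X]}Q^\circ$. Otherwise (4) gives a derivation $h$ of $Q^\circ$ with this image. It is onto the variables of $P^\circ$, so the injection $v\mapsto v\circ h$ shows $P^\circ\preceq Q^\circ$. ∎
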